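\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The number of modes of the Student-$t$ likelihood\\ in the degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard algorithms for fitting the $d$-variate Student-$t$ model update the degrees of freedom by solving a likelihood equation with location and scatter held fixed. Conditions for this equation to have a root are known, but the number of roots has remained undetermined. We prove that the likelihood is unimodal for every sample if and only if $d\le2$. In these dimensions the maximum likelihood estimator is unique, and a fourth-moment condition decides whether it is finite. Both conclusions fail in every dimension $d\ge3$. We also determine the largest number of modes that a sample of any size can produce: it is asymptotic to $(6d)^{1/4}$ as $d\to\infty$. The proofs represent the derivative of the score as a Laplace transform and reduce the counting of its zeros to an extremal problem for nonnegative polynomials.
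\end{abstract}

\section{Introduction}\label{sec:intro}

The Student-$t$ distribution is a standard model for heavy-tailed data in regression, multivariate analysis and clustering \cite{LLT,PM}. In dimension $d$, with location $\mu$, scatter matrix $\Sigma$ and $\nu>0$ degrees of freedom, its density is
\[
 f_\nu(x)=\frac{\Gamma((\nu+d)/2)}{\Gamma(\nu/2)(\nu\pi)^{d/2}|\Sigma|^{1/2}}
 \Bigl(1+\frac{\delta(x)}{\nu}\Bigr)^{-(\nu+d)/2},
 \qquad \delta(x)=(x-\mu)^{\mathsf T}\Sigma^{-1}(x-\mu).
\]
The value $\nu=\infty$ stands for the normal distribution. Estimating $\nu$ lets the data decide how strongly outlying observations are downweighted. The ECME algorithm of Liu and Rubin \cite{LR} does this by a one-dimensional search, in which the likelihood is maximized over $\nu$ at the current values of $\mu$ and $\Sigma$.

For the other parameters, the shape of the likelihood is well understood. Copas \cite{Copas} proved unimodality of the Cauchy likelihood in location and scale. Kent and Tyler \cite{KT} established uniqueness of the location and scatter estimates for fixed $\nu\ge1$, under conditions on the position of the data. Reeds \cite{Reeds} found the limiting distribution of the number of roots of the Cauchy location equation.

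Less is known about the degrees of freedom. Fern\'andez and Steel \cite{FS} showed that the joint likelihood can be unbounded when $\nu$ is small. Fonseca, Ferreira and Migon \cite{FFM} used a fourth-moment condition to show that, for $d=1$, the likelihood may keep increasing as $\nu\to\infty$. The closest earlier work is that of Hasannasab, Hertrich, Laus and Steidl \cite{HHLS}. They study the likelihood equation for $\nu$ in every dimension, and give conditions under which it has no root or at least one root. These results leave open whether a root is unique, and hence whether a one-dimensional search finds the maximum. To our knowledge, this question has not been answered in any dimension.

Our first contribution is a complete answer. The likelihood is unimodal in $\nu$ for all samples precisely when $d\le2$ (Theorems~\ref{thm:low} and~\ref{thm:high}). The same threshold governs uniqueness of the estimator and the validity of the fourth-moment criterion for its finiteness (Corollary~\ref{cor:mle}).

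Our second contribution quantifies the failure in higher dimensions. Let $M(d)$ be the supremum of the number of modes in $(0,\infty)$ over all samples of all sizes. Theorem~\ref{thm:asymp} shows that
\[
 M(d)\sim(6d)^{1/4},\qquad d\to\infty .
\]
Table~\ref{tab} collects the results. The tools are classical: the variation diminishing property of the Laplace transform \cite{PS}, the duality between moment spaces and nonnegative polynomials \cite{KS}, and Gaussian quadrature \cite{Gautschi,Szego}.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Dimension & Maximal number of modes & Estimator always unique & Moment criterion exact\\
\midrule
$d=1,2$ & $1$ & yes & yes\\
$d\ge3$ & at least $2$ & no & no\\
$d\ge4$ even & between $2$ and $d/2$ & no & no\\
$d\to\infty$ & $(1+o(1))(6d)^{1/4}$ & no & no\\
\bottomrule
\end{tabular}
\caption{The Student-$t$ likelihood as a function of $\nu$, for fixed location and scatter.}
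\label{tab}
\end{table}

Section~\ref{sec:main} states the results on the shape of the likelihood, and Section~\ref{sec:est} draws the consequences for estimation. The corresponding proofs are given in Sections~\ref{sec:p2} and~\ref{sec:p3}.

\section{The likelihood in the degrees of freedom}\label{sec:main}

Fix $\mu$ and $\Sigma$. The likelihood of observations $x_1,\dots,x_n\ne\mu$ depends on them only through the numbers $\delta_i=\delta(x_i)>0$, and any positive numbers can occur. We therefore call $(\delta_1,\dots,\delta_n)$ a \emph{sample} and identify it with its empirical distribution $F$. Regression models are included, with $\delta_i$ computed from the residuals.

Let $L_F(\nu)=n^{-1}\sum_i\log f_\nu(x_i)$, which is continuous on $(0,\infty]$. With $\psi$ the digamma function, the score $S_F=2L_F'$ is
\begin{equation}\label{eq:score}
 S_F(\nu)=\psi\Bigl(\frac{\nu+d}2\Bigr)-\psi\Bigl(\frac\nu2\Bigr)
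 +\int\Bigl[\frac{x-d}{\nu+x}-\log\Bigl(1+\frac x\nu\Bigr)\Bigr]\dd F(x).
\end{equation}
We use $L_F$ and $S_F$ also for arbitrary compactly supported probability measures $F$ on $[0,\infty)$. The function $S_F$ is analytic and tends to $0$ at infinity. For a sample,
\begin{equation}\label{eq:zero}
 S_F(\nu)=2/\nu+O(\log(1/\nu)),\qquad \nu\to0 .
\end{equation}
A \emph{mode} is a local maximum point of $L_F$ in $(0,\infty)$, that is, a point where $S_F$ changes sign from positive to negative.

\subsection{A representation of the score}

The data enter our analysis through
\[
 m_F(t)=\int(x-d)^2e^{-tx}\dd F(x),\qquad
 v_F=m_F(0)=\int(x-d)^2\dd F(x).
\]
The dimension enters through
\begin{equation}\label{eq:lambda}
 \lambda(t)=d\,A(t)+\frac{1-e^{-dt}}t+(1-e^{-dt})B(t),
\end{equation}
where
\[
 A(t)=1+\coth t-\frac1t,\qquad B(t)=\frac{\coth t}t-\frac1{\sinh^2t}.
\]
These three functions are analytic in the strip $|\operatorname{Im}t|<\pi$ and bounded on $[0,\infty)$. Near zero, $A(t)=1+t/3+O(t^3)$ and $B(t)=2/3+O(t^2)$.

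\begin{proposition}[Laplace representation]\label{prop:rep}
For every $\nu>0$,
\begin{equation}\label{eq:rep}
 (\nu+d)\,S_F'(\nu)=\int_0^\infty te^{-\nu t}\bigl(m_F(t)-\lambda(t)\bigr)\dd t .
\end{equation}
\end{proposition}

The function $m_F$ is completely monotone. The number of modes is thus controlled by how often a completely monotone function can cross the fixed function $\lambda$.

\subsection{Unimodality and its failure}

\begin{theorem}[Unimodality in dimensions one and two]\label{thm:low}
Let $d\in\{1,2\}$ and let $F$ be a sample.
\begin{enumerate}
\item If $v_F\le2d$, then $S_F>0$ on $(0,\infty)$.
\item If $v_F>2d$, then $S_F$ has exactly one zero. This zero is simple, and $S_F$ is positive to its left and negative to its right.
\end{enumerate}
In particular, $M(1)=M(2)=1$.
\end{theorem}

The restriction on the dimension cannot be relaxed.

\begin{theorem}[Multimodality from dimension three on]\label{thm:high}
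For every $d\ge3$ we have $M(d)\ge2$. If $d$ is even, then also $M(d)\le d/2$. In particular, $M(4)=2$.
\end{theorem}

\begin{example}\label{ex}
Let $d=4$ and $n=20$, with nine of the $\delta_i$ equal to a small number $\eta>0$ and eleven equal to $4$. As $\eta\to0$, the score converges pointwise to
\[
 \frac1{5\nu}+\frac2{\nu+2}-\frac{11}{20}\log\Bigl(1+\frac4\nu\Bigr).
\]
At $\nu=0.2$, $1$ and $10$, this function takes the values $0.2346$, $-0.0185$ and $0.0016$, rounded to four decimals. For small $\eta$ the likelihood therefore has a mode in $(0.2,1)$ and a local minimum in $(1,10)$. This happens although $v_F<7.2<2d$.
\end{example}

\subsection{The maximal number of modes}

For large $d$, the bound $d/2$ is far from the truth.

\begin{theorem}[Sharp growth of the number of modes]\label{thm:asymp}
We have
\[
 \lim_{d\to\infty}\frac{M(d)}{(6d)^{1/4}}=1 .
\]
\end{theorem}

\begin{remark}[Origin of the constant]
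By \eqref{eq:lambda}, for large $d$ the function $\lambda$ is close to the Laplace transform of the functional
\[
 R\longmapsto\int_0^dR(x)\dd x+d\,R(0)-\frac d3R'(0).
\]
On polynomials $R=xp^2$ with $\deg p\le r$ and $p(0)=1$, its minimum is approximately $2d^2/r^4-d/3$. Positivity is lost when $r^4$ passes $6d$. The proof shows that this threshold determines both the upper and the lower bound.
\end{remark}

\section{Estimation}\label{sec:est}

A maximum likelihood estimate of $\nu$ is a maximizer of $L_F$ over $(0,\infty]$. By \eqref{eq:zero} and continuity, at least one exists. The quantity $v_F$ is the mean squared deviation of the $\delta_i$ from $d$, and $2d$ is its expectation under normality. The inequality $v_F>2d$ always forces the estimate to be finite; see \eqref{eq:lead} below. The next result says when the converse holds.

\begin{corollary}[Uniqueness and finiteness]\label{cor:mle}
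The following statements are equivalent.
\begin{enumerate}
\item $d\le2$.
\item For every sample, $L_F$ has exactly one maximizer in $(0,\infty]$.
\item For every sample, $L_F$ has a finite maximizer if and only if $v_F>2d$.
\end{enumerate}
\end{corollary}

For univariate and bivariate data, the conditional maximization over $\nu$ can therefore be carried out without any global search. One returns $\infty$ if $v_F\le2d$, and otherwise applies bisection to $S_F$. For $d\ge3$, a root of the likelihood equation can be a local minimum, and the inequality $v_F\le2d$ does not justify switching to the normal model.

\begin{remark}[Scope]
All results concern fixed location and scatter. They do not count the modes of the joint likelihood in $(\mu,\Sigma,\nu)$. The number $M(d)$ describes the worst case over samples, and we obtain its exact value only for $d\in\{1,2,4\}$.
\end{remark}

\section{Proofs of Section \ref{sec:main}}\label{sec:p2}

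Put $w(t)=1+\coth t=2/(1-e^{-2t})$ and $g(t)=w(t)(1-e^{-dt})$. Gauss's integral for the digamma function gives
\begin{equation}\label{eq:digamma}
 \psi\Bigl(\frac{\nu+d}2\Bigr)-\psi\Bigl(\frac\nu2\Bigr)=\int_0^\infty e^{-\nu t}g(t)\dd t .
\end{equation}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:rep}}]
With $z=(x-d)/(\nu+x)$, we have $(\nu+d)/(\nu+x)=1-z$. Hence the $\nu$-derivative of the integrand in \eqref{eq:score}, multiplied by $\nu+d$, equals
\[
 -z(1-z)+\Bigl(1+\frac d\nu\Bigr)-(1-z)=\frac d\nu+z^2
 =\int_0^\infty e^{-\nu t}\bigl(d+t(x-d)^2e^{-tx}\bigr)\dd t .
\]
Integration by parts shows that the derivative of \eqref{eq:digamma}, multiplied by $\nu+d$, equals
\[
 -\int_0^\infty e^{-\nu t}\bigl((tg)'+d\,tg\bigr)\dd t .
\]
Thus \eqref{eq:rep} holds with
\begin{equation}\label{eq:lambda2}
 \lambda=g'+d\,g+\frac{g-d}t
 =d\Bigl(w-\frac1t\Bigr)+\Bigl(w'+\frac wt\Bigr)(1-e^{-dt}).
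\end{equation}
Since $w-1/t=A$ and $w'+w/t=1/t+B$, this is \eqref{eq:lambda}.
\end{proof}

We record the behavior at infinity. Define
\[
 m_j(F)=\int(x-d)^2x^j\dd F(x),\qquad \lambda_j=(-1)^j\lambda^{(j)}(0).
\]
From \eqref{eq:lambda} we obtain $\lambda_0=2d$ and $\lambda_1=d(d-2)/2$. Fix $N\ge1$ and $D>0$. The remainder of order $N$ in the Taylor expansion of $m_F-\lambda$ at zero is $O(t^N)$ on all of $[0,\infty)$, uniformly over $F$ supported in $[0,D]$. Inserting this into \eqref{eq:rep} and using $S_F(\infty)=0$ gives, with the same uniformity,
\begin{equation}\label{eq:expand}
 S_F(\nu)=-\sum_{j=0}^{N-1}(-1)^j(j+1)\bigl(m_j(F)-\lambda_j\bigr)
 \int_\nu^\infty\frac{\dd s}{s^{j+2}(s+d)}+O(\nu^{-N-2}).
\end{equation}
In particular,
\begin{equation}\label{eq:lead}
 S_F(\nu)=\frac{2d-v_F}{2\nu^2}+O(\nu^{-3}),\qquad\nu\to\infty .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:low}}]
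We have $\log(1+x/\nu)=\int_0^\infty e^{-\nu t}(1-e^{-tx})t^{-1}\dd t$. Moreover, differentiation in $x$ verifies that
\[
 \frac{1-e^{-tx}}t+(d-x)e^{-tx}=d-t\int_0^x(d-y)e^{-ty}\dd y .
\]
Together with \eqref{eq:score} and \eqref{eq:digamma}, these identities give
\[
 S_F(\nu)=\int_0^\infty te^{-(\nu+d)t}H(t)\dd t,\qquad
 H(t)=e^{dt}\,\frac{g(t)-d}t+\int_0^\infty(d-y)e^{(d-y)t}F\bigl((y,\infty)\bigr)\dd y .
\]
The last integral is strictly increasing in $t$, because its derivative has integrand $(d-y)^2e^{(d-y)t}F((y,\infty))$.

For $d=2$, the first term of $H$ vanishes, since $g\equiv2$. For $d=1$, it equals $e^t\tanh(t/2)/t$, with logarithmic derivative $1+1/\sinh t-1/t$. This is clearly positive for $t\ge1$. It is positive for $t<1$ because there $\sinh t<e^t-1<t/(1-t)$.

So $H$ is strictly increasing in both cases. Since $g'(0)=d-d^2/2$, we have
\[
 H(0+)=d-\frac{d^2}2+\int\Bigl(d\,x-\frac{x^2}2\Bigr)\dd F(x)=d-\frac{v_F}2 .
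\]
If $v_F\le2d$, then $H>0$ on $(0,\infty)$, which proves the first assertion.

Let $v_F>2d$. Then $H$ is negative near zero, and by \eqref{eq:zero} it is positive somewhere. Let $t_0$ be its unique zero. Then
\[
 \frac{\mathrm d}{\mathrm d\nu}\bigl(e^{\nu t_0}S_F(\nu)\bigr)
 =-e^{\nu t_0}\int_0^\infty te^{-(\nu+d)t}(t-t_0)H(t)\dd t<0 .
\]
By \eqref{eq:zero} and \eqref{eq:lead}, $S_F$ is positive near zero and negative near infinity. The second assertion follows.
\end{proof}

The remaining upper bounds come from one criterion. For a polynomial $Q$, let $Q(-\partial)$ denote the differential operator obtained by substituting $-\mathrm d/\mathrm dt$ for the variable.

\begin{lemma}\label{lem:count}
Let $Q$ be a polynomial of degree $2r+1$ that has only real zeros and is nonnegative on $[0,\infty)$. If $Q(-\partial)\lambda<0$ on $(0,\infty)$, then $M(d)\le r+1$.
\end{lemma}

\begin{proof}
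For every sample,
\[
 Q(-\partial)m_F(t)=\int Q(x)(x-d)^2e^{-tx}\dd F(x)\ge0 .
\]
Thus $Q(-\partial)(m_F-\lambda)$ has no zero in $(0,\infty)$. Up to a constant factor, $Q(-\partial)$ is a product of $2r+1$ operators $\partial+a=e^{-at}\,\partial\,e^{at}$ with real $a$. By Rolle's theorem, $m_F-\lambda$ has at most $2r+1$ zeros in $(0,\infty)$.

The Laplace transform of a continuous function that is not identically zero has at most as many real zeros in its open interval of convergence as the function has sign changes \cite[Part~V, No.~80]{PS}. By \eqref{eq:rep}, $S_F'$ has at most $2r+1$ zeros. Since $S_F(\infty)=0$, Rolle's theorem gives the same bound for $S_F$. Finally, $k$ modes require at least $2k-1$ zeros of $S_F$.
\end{proof}

For fixed $\nu$, the quantities $S_F(\nu)$ and $L_F(\nu)$ are weakly continuous in $F$ on the set of probability measures on $[0,d]$, and so is $L_F(\infty)$. Samples are weakly dense in this set. We use both facts below.

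\begin{lemma}\label{lem:sample}
Let $d\ge3$. There are $\nu_1>0$ and a sample $G$, supported on $\{\eta,d\}$ for some $\eta\in(0,d)$, such that
\[
 v_G<2d,\qquad S_G(\nu_1)<0,\qquad L_G(\nu_1)>L_G(\infty).
\]
\end{lemma}

\begin{proof}
Let $F_0$ give mass $2/d$ to $0$ and mass $1-2/d$ to $d$. Then $m_0(F_0)=\lambda_0$ and $m_1(F_0)=0$. By \eqref{eq:expand},
\[
 S_{F_0}(\nu)=-\frac{d(d-2)}{3\nu^3}+O(\nu^{-4}).
\]
Choose $\nu_1$ such that $S_{F_0}<0$ on $[\nu_1,\infty)$. Then $L_{F_0}(\nu_1)>L_{F_0}(\infty)$. Let $G$ give a rational mass slightly below $2/d$ to a small $\eta>0$, and the remaining mass to $d$. Then $v_G<2d$, and the two strict inequalities at $\nu_1$ persist by continuity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:high}}]
Let $G$ and $\nu_1$ be as in Lemma~\ref{lem:sample}. By \eqref{eq:zero} and \eqref{eq:lead}, there are $\nu_0<\nu_1<\nu_2$ at which $S_G$ has the signs $+,-,+$.

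Form a sample $G_q$ from $q$ copies of $G$ and one additional value $\delta=q$. At each fixed $\nu$, we have $S_{G_q}(\nu)-S_G(\nu)=O(q^{-1}\log q)$, whereas $v_{G_q}\to\infty$. For large $q$, the score $S_{G_q}$ therefore has the same three signs and is negative near infinity. Hence $G_q$ has at least two modes.

Now let $d=2k\ge4$. Then $g(t)=2\sum_{j=0}^{k-1}e^{-2jt}$, and \eqref{eq:lambda2} becomes
\[
 \lambda(t)=2\sum_{j=0}^{k-1}(d-2j)e^{-2jt}-2\sum_{j=1}^{k-1}\int_0^{2j}e^{-tx}\dd x .
\]
The polynomial $Q(x)=x\prod_{j=1}^{k-1}(x-2j)^2$ vanishes at $0,2,\dots,2k-2$, so
\[
 Q(-\partial)\lambda(t)=-2\sum_{j=1}^{k-1}\int_0^{2j}Q(x)e^{-tx}\dd x<0 .
\]
Lemma~\ref{lem:count} gives $M(d)\le k$.
\end{proof}

The proof of Theorem~\ref{thm:asymp} needs three preparations. The first is the extremal problem that produces the constant. Its second part rests on the Gauss--Radau formula with a double node; see \cite{Gautschi}.

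\begin{lemma}\label{lem:jacobi}
Let $b>0$ and $r\ge1$, and put $\beta=2b^2/((r+1)^2(r+2)^2)$.
\begin{enumerate}
\item There is a polynomial $p$ of degree $r$, with all its zeros in $(0,b)$, such that $p(0)=1$, $|p|\le1$ on $[0,b]$, and $\int_0^bxp(x)^2\dd x=\beta$.
\item Every polynomial $P$ of degree at most $2r+1$ that is nonnegative on $[0,b]$ satisfies $\beta P'(0)\le\int_0^bP(x)\dd x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume $b=1$. Let $p$ be the normalized Jacobi polynomial
\[
 p(x)=\frac{P_r^{(2,0)}(1-2x)}{P_r^{(2,0)}(1)}
 =\frac2{(r+2)!}\,x^{-2}\,\frac{\mathrm d^r}{\mathrm dx^r}\bigl[x^{r+2}(1-x)^r\bigr].
\]
It is orthogonal to all polynomials of lower degree for the weight $x^2$ on $[0,1]$, and its zeros $x_1,\dots,x_r$ lie in $(0,1)$. Its modulus on $[0,1]$ is largest at $0$ by \cite[Theorem~7.32.1]{Szego}. Since $(p-1)/x$ has degree $r-1$, orthogonality and $r$ integrations by parts give
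\[
 \int_0^1xp^2\dd x=\int_0^1xp\dd x
 =\frac{2\,r!}{(r+2)!}\int_0^1x(1-x)^r\dd x=\beta .
\]

For the second part, put $a=P'(0)-2p'(0)P(0)$. Then $a\ge P'(0)$, because $p'(0)=-\sum_i1/x_i<0$. The polynomial $P-(P(0)+ax)p^2$ has a double zero at $0$. So it equals $x^2T$ with $\deg T\le2r-1$, and $T(x_i)=P(x_i)/x_i^2\ge0$. The Gaussian quadrature formula for the weight $x^2$ has nodes $x_i$ and positive coefficients, and it is exact for $T$. Hence $\int_0^1x^2T\dd x\ge0$, and
\[
 \int_0^1P\dd x\ge P(0)\int_0^1p^2\dd x+a\beta\ge\beta P'(0).\qedhere
\]
\end{proof}

The second preparation consists of two norm inequalities. Let $\|\cdot\|$ be the maximum norm on $[0,d]$, and put $\theta=2(2r+1)^2/d$. For polynomials $R$ of degree at most $2r+1$,
\begin{equation}\label{eq:markov}
 \|R^{(k)}\|\le\theta^k\|R\|,\qquad \|R\|\le2\theta\int_0^d|R|\dd x .
\end{equation}
The first is Markov's inequality \cite[Theorem~5.1.8]{BE}, iterated. It implies $|R(x)|\ge\|R\|(1-\theta|x-x_0|)$, where $x_0$ is a maximum point of $|R|$. Integrating over an interval of length $1/\theta\le d/2$ adjacent to $x_0$ gives the second.

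The third preparation describes how $R(-\partial)$ acts on $\lambda$. By \eqref{eq:lambda} and Taylor's formula,
\begin{equation}\label{eq:action}
 R(-\partial)\lambda(t)=\int_0^dR(x)e^{-tx}\dd x
 +\sum_{k\ge0}\frac{(-1)^k}{k!}\Bigl[d\,R^{(k)}(0)A^{(k)}(t)
 +\bigl(R^{(k)}(0)-e^{-dt}R^{(k)}(d)\bigr)B^{(k)}(t)\Bigr].
\end{equation}
There is an absolute constant $C$ such that, for all $t\ge0$ and $k\ge1$,
\begin{equation}\label{eq:AB}
 |B(t)|\le C,\qquad
 \frac{|A^{(k)}(t)|+|B^{(k)}(t)|}{k!}\le\frac C{(1+t)^2},\qquad
 A'(t)\ge\frac1{C(1+t)^2}.
\end{equation}
Indeed, for $\operatorname{Re}z\ge1$ we have $A(z)=2-1/z+O(e^{-2\operatorname{Re}z})$ and $B(z)=1/z+O(e^{-2\operatorname{Re}z})$. Together with analyticity in the strip, this shows that $|A(z)-A(t)|+|B(z)-B(t)|=O((1+t)^{-2})$ on the circle $|z-t|=1$. Cauchy's estimate gives the middle inequality. The last one holds because $A'(t)=t^{-2}-\sinh^{-2}t$ is positive, $A'(0)=1/3$, and $t^2A'(t)\to1$ as $t\to\infty$.

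\begin{proof}[\textbf{Proof of Theorem~\ref{thm:asymp}}]
Fix $\varepsilon\in(0,1)$. In both parts of the proof $r$ is of order $d^{1/4}$, so $\theta=O(d^{-1/2})$. Throughout, $d$ is assumed to be sufficiently large.

\emph{Upper bound.} Let $r=\lceil(1+\varepsilon)(6d)^{1/4}\rceil$. Take $p$ from Lemma~\ref{lem:jacobi} with $b=d$, and put $Q=xp^2$. Then $Q(0)=0$, $Q'(0)=1$, and
\[
 \int_0^dQ\dd x\le\frac{2d^2}{r^4}\le\frac d{3(1+\varepsilon)^4}.
\]
By \eqref{eq:markov} and $\|p^2\|=1$,
\[
 |Q^{(k)}(0)|=k\,|(p^2)^{(k-1)}(0)|\le k\theta^{k-1},\qquad
 \sum_{k\ge0}|Q^{(k)}(d)|=O(\|Q\|)=O(\sqrt d).
\]
We insert these bounds and \eqref{eq:AB} into \eqref{eq:action}, and use $e^{-dt}\le(1+t)^{-2}$. Uniformly in $t>0$, this gives
\[
 Q(-\partial)\lambda(t)=-d\,A'(t)+\int_0^dQ(x)e^{-tx}\dd x+O\bigl(\sqrt d\,(1+t)^{-2}\bigr).
\]
By \eqref{eq:AB}, the error term is $o(d\,A'(t))$, uniformly in $t$.

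Choose $t_0>0$, depending only on $\varepsilon$, such that $A'\ge1/(3(1+\varepsilon))$ on $[0,t_0]$. For $t\le t_0$, the integral is at most $(1+\varepsilon)^{-3}d\,A'(t)$. For $t\ge t_0$, the bound $Q(x)\le x$ shows that it is at most $t^{-2}$, which is uniformly $o(d\,A'(t))$. Thus $Q(-\partial)\lambda<0$ on $(0,\infty)$, and Lemma~\ref{lem:count} yields $M(d)\le r+1$.

\emph{Lower bound, first step.} Let $r=\lfloor(1-\varepsilon)(6d)^{1/4}\rfloor$ and $N=2r$. We claim that $(\lambda_0,\dots,\lambda_{N-1})$ is an interior point of the convex set
\[
 \mathcal M=\bigl\{(m_0(F),\dots,m_{N-1}(F)):\ F\text{ is a probability measure on }[0,d]\bigr\}.
\]
Suppose it is not. By the separation theorem, there is a polynomial $R\ne0$ of degree at most $2r-1$ with
\begin{equation}\label{eq:sep}
 R(-\partial)\lambda(0)\le\min_{0\le x\le d}(d-x)^2R(x)=:-\gamma .
\end{equation}
Taking $x=d$ shows that $\gamma\ge0$. The polynomial $P=\gamma+(d-x)^2R$ has degree at most $2r+1$, is nonnegative on $[0,d]$, and is not identically zero. With $b=d-2$, put
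\[
 I=\int_0^b\frac{P(x)}{(d-x)^2}\dd x+\frac\gamma2>0 .
\]
Since $\int_0^b(d-x)^{-2}\dd x=1/2-1/d$, we have
\begin{equation}\label{eq:intR}
 \int_0^bR\dd x=I-\gamma+\frac\gamma d,\qquad \int_0^b|R|\dd x\le I .
\end{equation}
By \eqref{eq:markov}, $\|R\|\le2\theta(I+2\|R\|)$, and hence $\|R\|\le4\theta I$.

Now evaluate \eqref{eq:action} at $t=0$. We have $A(0)=1$, $A'(0)=1/3$ and $A''(0)=0$. By \eqref{eq:markov} and \eqref{eq:AB}, the higher derivatives of $A$ contribute $O(d\,\theta^3\|R\|)$. The terms involving $B$ and the integral over $[b,d]$ contribute $O(\|R\|)$. As $d\,\theta^3\to0$,
\[
 R(-\partial)\lambda(0)=\int_0^bR\dd x+d\,R(0)-\frac d3R'(0)+O(\theta I).
\]
The definition of $P$ gives
\[
 d\,R(0)=\frac{P(0)-\gamma}d\ge-\frac\gamma d,\qquad
 d\,R'(0)=\frac{P'(0)}d+2R(0).
\]
Combining these relations with \eqref{eq:intR}, we obtain
\[
 \gamma+R(-\partial)\lambda(0)\ge I-\frac{P'(0)}{3d}-O(\theta I).
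\]
Since $\int_0^bP\dd x\le d^2I$, Lemma~\ref{lem:jacobi} yields
\[
 \frac{P'(0)}{3d}\le\frac{(r+1)^2(r+2)^2}{6d}\,\frac{d^2}{b^2}\,I
 =\bigl((1-\varepsilon)^4+o(1)\bigr)I .
\]
None of the error terms depends on $R$ other than through the factor $I$. So $\gamma+R(-\partial)\lambda(0)>0$ for large $d$. This contradicts \eqref{eq:sep} and proves the claim.

\emph{Lower bound, second step.} Fix such a $d$. Choose real numbers $c_0,\dots,c_{N-1}$ such that
\[
 W(y)=-\sum_{j=0}^{N-1}(-1)^j\,\frac{j+1}{j+2}\,c_j\,y^{-j-2}
\]
has the signs $+,-,\dots,+,-$ at $y=1,2,\dots,N$. This is possible because $y^2W(y)$ is an arbitrary polynomial of degree at most $N-1$ in $1/y$.

By the first step, for all small $h>0$ there is a probability measure $F_h$ on $[0,d]$ with
\[
 m_j(F_h)=\lambda_j+c_j\,h^{N-j-1/2},\qquad 0\le j<N .
\]
For fixed $y>0$, the uniform expansion \eqref{eq:expand} gives
\[
 S_{F_h}(y/h)=h^{N+3/2}\bigl(W(y)+o(1)\bigr),\qquad h\to0 .
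\]
For small $h$, the score $S_{F_h}$ therefore has the signs $+,-,\dots,+,-$ at the $2r$ points $1/h,\dots,N/h$. The same holds for every sample that is sufficiently close to $F_h$ in the weak topology. Such a sample has at least $r$ modes, so $M(d)\ge r$.

Since $\varepsilon$ was arbitrary, the two bounds prove the theorem.
\end{proof}

\section{Proofs of Section \ref{sec:est}}\label{sec:p3}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:mle}}]
If $d\le2$, statements 2 and 3 follow from Theorem~\ref{thm:low}.

Let $d\ge3$. The sample $G$ of Lemma~\ref{lem:sample} satisfies $v_G<2d$ and $L_G(\nu_1)>L_G(\infty)$. It therefore has a finite maximizer, and statement 3 fails.

For $s\in[\eta,d]$, let $G_s$ be the sample obtained from $G$ by replacing the value $\eta$ with $s$. Then $v_{G_s}\le v_G<2d$. The expansions \eqref{eq:zero} and \eqref{eq:lead} are uniform in $s$. Hence there are $0<a<\nu_1<a'<\infty$ such that every $L_{G_s}$ is strictly increasing on $(0,a]$ and on $[a',\infty]$. The function
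\[
 \Delta(s)=\max_{a\le\nu\le a'}L_{G_s}(\nu)-L_{G_s}(\infty)
\]
is continuous, and $\Delta(\eta)>0$. For $s=d$, all values of the sample equal $d$, and
\[
 S_{G_d}(\nu)=\int_0^\infty e^{-\nu t}(1-e^{-dt})\Bigl(w(t)-\frac1t\Bigr)\dd t>0 .
\]
Thus $\Delta(d)<0$, and $\Delta$ vanishes at some $s\in(\eta,d)$. For this $s$, the likelihood is maximized both at $\infty$ and at a point of $[a,a']$. So statement 2 fails as well.
\end{proof}

\end{document}
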